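\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tp}{\tilde{\mathfrak{p}}_\gamma}
\newcommand{\KK}{\mathfrak{K}}
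\newcommand{\hK}{\hat K_\gamma}
\newcommand{\Le}{\Lambda_\varepsilon}
\newcommand{\Ext}{\mathsf{Ext}\,}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{A short proof of the convergence of Kac--Glauber dynamics to $\Phi^{2n}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Iberti proved that the fluctuation field of a two-dimensional Kac model with vector spins, evolving under the Glauber dynamic near a multicritical point, converges in distribution to the solution of the multivariate $\Phi^{2n}_2$ equation.

We give a short, self-contained proof of this theorem, for every degree and every number of components. One application of Dynkin's formula shows that the moments of the linearized field are Gaussian up to a positive power of the Kac parameter. As the renormalization constants diverge only logarithmically, this transfers the Gaussian estimates on Wick powers to the spin system. No iterated stochastic integrals are needed.
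\end{abstract}

\section{Introduction}

The stochastic quantization equation on the two-dimensional torus,
\begin{equation}\label{e:spde}
\partial_t X=\Delta X+\sum_{k=1}^n\fa_{2k-1}\,\wick{|X|^{2k-2}X}+\sqrt2\,\xi\;,\qquad \fa_{2n-1}<0\;,
\end{equation}
has distribution-valued solutions, and its nonlinearity has to be Wick renormalized. Here $X$ has $m$ components and $\xi$ is a vector of independent space-time white noises. The pathwise theory goes back to Da Prato and Debussche \cite{DPD}, who wrote $X$ as the sum of a Gaussian process and a more regular remainder.

Equations of this kind describe spin systems with Kac interaction near criticality. An early result in one dimension is \cite{BPRS}. In two dimensions, Mourrat and Weber \cite{MW} derived $\Phi^4_2$ from the Ising--Kac model, and Shen and Weber \cite{SW} derived $\Phi^6_2$ from the Kac--Blume--Capel model. Iberti \cite{Ibe} then obtained \eqref{e:spde} for all $n$ and $m$, from spins with a general isotropic, possibly unbounded, reference measure. His is the theorem that we reprove, and we know of no other proof of it.

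The proofs in \cite{MW,SW,Ibe} follow a common scheme. Discrete Wick powers are defined as iterated integrals of a jump martingale. These are estimated in Besov spaces and shown to be tight in a Skorokhod space. They are then compared with Hermite polynomials of the field and its optional bracket, and the optional bracket is compared with the predictable one. In \cite{SW,Ibe} the predictable bracket is in turn averaged by a coupling with the dynamic at infinite temperature. Finally the remainder is controlled by Besov estimates for the discrete heat semigroup. Iterated integrals are also the basis of the three-dimensional result \cite{GMW1,GMW2}.

We replace this scheme by two observations.
\begin{enumerate}
\item The equation for the remainder is stable if the Wick powers converge in $L^2$ in time. So it is enough to estimate them at a fixed time, in the norm of $B^{-\ka}_{p,p}$ with $p$ even. The $p$-th power of this norm is an average of polynomials in point values of the field. The expectation of such a polynomial is Gaussian up to a power of the Kac parameter $\ga$ (Proposition~\ref{p:gauss}), and a power of $\ga$ absorbs all the logarithms. The cancellations due to renormalization then need to be checked for Gaussian fields only.
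\item The discrete remainder solves the \emph{continuum} equation, again up to a power of $\ga$ (Proposition~\ref{p:consist}). There is enough room to prove this with Parseval's identity and pointwise bounds on Fourier symbols.
\end{enumerate}

Several ingredients are borrowed. From \cite{MW} we take the discrete form of the Da Prato--Debussche decomposition, the idea of modifying the rates when the field is large, the martingale obtained by freezing the final time in a stochastic convolution, the splitting into low and high frequencies, and the bounds on the symbol of the kernel. That the bracket has to be averaged was recognized in \cite{SW}. Proposition~\ref{p:gauss} is Lindeberg's replacement argument in continuous time. Related Gaussian comparisons, combined with a truncation, appear in \cite{CSZ} for polynomial chaos and in \cite{HS} for the KPZ equation. Our proof that the vector-valued equation does not explode follows the maximum principle approach of \cite{GH,MoW}; see also \cite{CG}. The only results used without proof are standard facts, listed in Appendix~\ref{a:tools}.

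Section~\ref{s:model} describes the model and states the main result, Theorem~\ref{t:main}. The linear part of the dynamic is estimated in Section~\ref{s:linear}, and its convergence is proved in Section~\ref{s:conv}. Section~\ref{s:nonlinear} treats the nonlinear part and concludes. The kernel estimates and the proof of non-explosion are in the appendix.

\section{Models and main theorem}\label{s:model}

Fix integers $m\ge1$ and $n\ge2$, a time $T>0$, and put $d=2n-1$. The parameter $\ga>0$ is always small, and $L=\log(1/\ga)$. Constants, written $C$ or hidden in $\lesssim$ and $O(\cdot)$, never depend on $\ga$.

Let $\KK:\R^2\to[0,1]$ be a rotation invariant $C^2$ function supported in $B(0,3)$, with $\int\KK=1$ and $\int\KK(x)|x|^2dx=4$. On $\Lambda_N=\Z^2/(2N+1)\Z^2$ let $\ka_\ga$ be the probability kernel with $\ka_\ga(0)=0$ and $\ka_\ga(k)$ proportional to $\KK(\ga k)$ for $k\ne0$. A configuration $\si\in(\R^m)^{\Lambda_N}$ has the local field $h_\ga(k)=\sum_j\ka_\ga(k-j)\si_j$.

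Given a reference probability measure $\nu_\ga$ on $\R^m$ and an inverse temperature $\beta=\beta(\ga)$, set
\[
\nu_\ga^h(d\eta)=\frac{e^{\beta h\cdot\eta}\,\nu_\ga(d\eta)}{\int e^{\beta h\cdot\eta'}\nu_\ga(d\eta')}\;,\qquad
\Phi(h)=\int\eta\,\nu_\ga^h(d\eta)\;,\qquad h\in\R^m\;.
\]
In the Glauber dynamic the sites carry independent Poisson clocks of rate $1$. When the clock at $k$ rings, $\si_k$ is resampled from $\nu_\ga^{h_\ga(k)}$. We assume throughout:
\begin{itemize}
\item[(M0)] $\nu_\ga$ is isotropic, $\int|\eta|^2d\nu_\ga=m$, and $\sup_\ga\int e^{r|\eta|}d\nu_\ga<\infty$ for all $r>0$.
\end{itemize}
In particular $\nu_\ga$ is centred and its covariance is the identity matrix $I$.

\subsection{Rescaling}

Let $\eps=2/(2N+1)$, where $N=N(\ga)$ is such that $\eps/\ga^n\to1$, and let $\alpha=\eps^2/\ga^2\sim\ga^{2n-2}$. We view $\Le=\eps\Lambda_N$ as a subset of $\T^2=(\R/2\Z)^2$. The fluctuation field is
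\[
X_\ga(t,z)=\ga^{-1}h_\ga(t/\alpha,z/\eps)\;,\quad z\in\Le\;,\qquad X^0_\ga=X_\ga(0,\cdot)\;.
\]
From now on $\si_z(t)$ and $h_z(t)=\ga X_\ga(t,z)$ are written in these macroscopic coordinates, in which the clocks have rate $\alpha^{-1}$.

A function $u$ on $\Le$ is identified with the trigonometric polynomial $\Ext u=\frac14\sum_\om\hat u(\om)e^{i\pi\om\cdot x}$, with frequencies in $\Omega_N=\{-N,\dots,N\}^2$, that interpolates it. We write $(u,u')_\eps=\sum_{z\in\Le}\eps^2u(z)u'(z)$, and $L^p_\eps$ for the corresponding Lebesgue spaces. By Parseval's identity, $\Ext$ is an isometry from $L^2_\eps$ into $L^2=L^2(\T^2)$. Define
\[
K_\ga u=\sum_k\ka_\ga(k)u(\cdot-\eps k)\;,\quad \Delta_\ga=\alpha^{-1}(K_\ga-1)\;,\quad P^\ga_t=e^{t\Delta_\ga}\;,\quad P_t=e^{t\Delta}\;.
\]
The symbols of $K_\ga$ and $-\Delta_\ga$ are denoted by $\hK$ and $\lambda_\ga=\alpha^{-1}(1-\hK)$. Sums over frequencies run over $\Omega_N$. We use the index $\ga=0$ for the continuum, where $\hat K_0=1$, $\lambda_0(\om)=\pi^2|\om|^2$, and sums run over $\Z^2$. Finally $\ang\om=1+|\om|$, and $\Pi_R$ is the projection on the frequencies $|\om|\le R$.

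\subsection{Hermite polynomials and renormalization}

For a polynomial $f(y)$ on $\R^m$ and $c\in\R$, let $H_cf=e^{-\frac c2\Delta_y}f$. Thus $H_c$ maps a monomial $y^\kb$ to the Hermite polynomial with variance $c$. It commutes with derivatives, and $H_cH_{c'}=H_{c+c'}$. The renormalization constants are
\[
\fc_{\ga,R}=\sum_{0<|\om|\le R}\frac{\hK(\om)^2}{4\lambda_\ga(\om)}\quad(\ga\ge0)\;,\qquad \fc_\ga=\fc_{\ga,\infty}\quad(\ga>0)\;.
\]
By \eqref{e:key} we have $\fc_\ga\lesssim L$.

Let $\tp$ be the Taylor polynomial of degree $d$ at the origin of $y\mapsto(\ga\alpha)^{-1}(\Phi(\ga y)-\ga y)$. It commutes with orthogonal transformations, a property that $H_c$ preserves. So there are unique numbers $\fa^\ga_{2k-1}$ such that
\begin{equation}\label{e:renorm}
\tp=H_{\fc_\ga}\fp_\ga\;,\qquad \fp_\ga(y)=\sum_{k=1}^n\fa^\ga_{2k-1}|y|^{2k-2}y\;.
\end{equation}

\subsection{Assumptions on $\nu_\ga$ and the initial condition}

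Let $\delta_j$, $j\ge-1$, be the Littlewood--Paley blocks, with radial symbols $0\le\chi_j\le1$. The space $\Cc^s$ is the completion of the smooth functions on $\T^2$ under $\|u\|_{\Cc^s}=\sup_j2^{js}\|\delta_ju\|_{L^\infty}$. We use the same notation for vector-valued functions. Besides (M0), the assumptions are the following, for one exponent $\nu>0$.
\begin{itemize}
\item[(M1)] $\fa^\ga_{2k-1}\to\fa_{2k-1}$ as $\ga\to0$, for $k=1,\dots,n$. We call $\fp$ the limit of $\fp_\ga$.
\item[(M2)] $\fa_{2n-1}<0$.
\item[(I1)] $\|X^0_\ga-X^0\|_{\Cc^{-\nu}}\to0$ in probability, for some $X^0\in\Cc^{-\nu}$.
\item[(I2$'$)] $\sup_\ga\sup_z\E|\si_z(0)|^p<\infty$ for all $p\ge1$.
\end{itemize}
By (M1) the coefficients of $\tp$ are $O(L^n)$. The linear one is $(\beta-1)/\alpha$, so $\beta\to1$.

\subsection{A cutoff for the dynamic}\label{s:cutoff}

Let $\bar h$ be the projection of $h\in\R^m$ on the ball of radius $\ga^{1/2}$. The \emph{dynamic with cutoff} resamples $\si_z$ from $\nu_\ga^{\bar h_z}$. It can be constructed so as to coincide with the original dynamic until $\max_z|h_z|$ exceeds $\ga^{1/2}$. In Sections~\ref{s:linear}--\ref{s:nonlinear} we work with the cutoff, and we remove it in the last lines of the proof.

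The processes
\[
M(t,z)=\ga^{-1}\Big(\si_z(t)-\si_z(0)-\alpha^{-1}\int_0^t\big(\Phi(\bar h_z(s))-\si_z(s)\big)ds\Big)
\]
are then martingales. Since $X_\ga=\ga^{-1}K_\ga\si$, we have on $\Le$
\[
dX_\ga=\Delta_\ga X_\ga\,dt+K_\ga F_\ga(X_\ga)\,dt+K_\ga\,dM\;,\qquad F_\ga(y)=(\ga\alpha)^{-1}\big(\Phi(\overline{\ga y})-\ga y\big)\;.
\]
Hence $X_\ga(t)=P^\ga_tX^0_\ga+Z_\ga(t)+v_\ga(t)$, where
\begin{equation}\label{e:mild}
Z_\ga(t)=\int_0^tP^\ga_{t-s}K_\ga\,dM(s)\;,\qquad v_\ga(t)=\int_0^tP^\ga_{t-s}K_\ga\,\Ext F_\ga(X_\ga(s))\,ds\;.
\end{equation}
For fixed $\ga$ the function $F_\ga$ is globally Lipschitz, so these equations determine $X_\ga$ and $v_\ga$ as measurable functions of $(X^0_\ga,Z_\ga)$. The function $\Phi$ is odd, and by (M0) each of its derivatives is bounded on the unit ball uniformly in $\ga$. Taylor's formula gives
\begin{equation}\label{e:taylor}
|F_\ga(y)-\tp(y)|\lesssim\ga^2|y|^{2n+1}\qquad\text{for }|y|\le\ga^{-1/2}\;.
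\end{equation}

\subsection{Limiting SPDE}

Let $Z(t)=\sqrt2\int_0^tP_{t-s}\,\xi(ds)$. For a polynomial $f$ on $\R^m$ and a field $U$, put
\[
f_{\ga,R}(U)=(H_{\fc_{\ga,R}}f)(\Pi_RU)\;,\qquad \wick{f(Z)}=\lim_{R\to\infty}f_{0,R}(Z)\;.
\]
By Lemma~\ref{l:wick} the limit exists in probability in $L^p_T\Cc^{-\ka}=L^p([0,T];\Cc^{-\ka})$, for all $p<\infty$ and $\ka>0$. We collect the Taylor coefficients of the nonlinearity in the families
\[
\zb=\Big(\frac1{\kb!}\,\wick{\partial^\kb\fp(Z)}\Big)_{|\kb|\le d}\;,\qquad
\zb^\ga=\Big(\frac1{\kb!}\,\partial^\kb\tp(Z_\ga)\Big)_{|\kb|\le d}\;.
\]
Here the polynomials are evaluated pointwise on $\T^2$. For $u\in\Cc^{-\nu}$ and a family $\yb\in L^2_T\Cc^{-\nu}$, define
\[
\Psi(u,\yb,v)(t)=\int_0^tP_{t-s}\sum_{|\kb|\le d}\yb_\kb(s)\,\big(P_su+v(s)\big)^\kb\,ds\;.
\]
As in \cite{DPD}, the solution of \eqref{e:spde} started from $X^0$ is
\begin{equation}\label{e:sol}
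X(t)=P_tX^0+Z(t)+v(t)\;,\qquad\text{where}\quad v=\Psi(X^0,\zb,v)\;.
\end{equation}
For the rest of the article we assume $0<\nu\le1/(40n^2)$.

\begin{lemma}\label{l:stab}
Let $t\le T$. Suppose that $\|u\|_{\Cc^{-\nu}}$, $\|\yb\|_{L^2_T\Cc^{-\nu}}$ and $\sup_{s\le t}\|v(s)\|_{\Cc^{1/4}}$ are at most $B$, and likewise for $u',\yb',v'$. Then
\begin{multline*}
\|\Psi(u,\yb,v)(t)-\Psi(u',\yb',v')(t)\|_{\Cc^{1/4}}^4\\
\le C_B\Big(\|u-u'\|^4_{\Cc^{-\nu}}+\|\yb-\yb'\|^4_{L^2_T\Cc^{-\nu}}+\int_0^t\|v(s)-v'(s)\|^4_{\Cc^{1/4}}\,ds\Big)\;.
\end{multline*}
\end{lemma}

\begin{proof}
By (B2) and (B3) of Appendix~\ref{a:tools}, $\Cc^{2\nu}$ is an algebra that acts on $\Cc^{-\nu}$ by multiplication, $\|P_su\|_{\Cc^{2\nu}}\lesssim s^{-3\nu/2}\|u\|_{\Cc^{-\nu}}$, and $P_t:\Cc^{-\nu}\to\Cc^{1/4}$ has norm $\lesssim t^{-1/7}$. Since $3d\nu/2\le1/20$, the difference of the integrands has $\Cc^{1/4}$ norm at most $C_B(t-s)^{-1/7}s^{-1/20}$ times
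\[
\|\yb(s)-\yb'(s)\|_{\Cc^{-\nu}}+\|\yb(s)\|_{\Cc^{-\nu}}\big(\|u-u'\|_{\Cc^{-\nu}}+\|v(s)-v'(s)\|_{\Cc^{1/4}}\big)\;.
\]
The prefactor is bounded in $L^4(0,t)$, uniformly in $t\le T$. Apply H\"older's inequality with exponents $4,2,4$.
\end{proof}

\begin{proposition}\label{p:global}
Under {\rm(M2)}, almost surely, the equation for $v$ in \eqref{e:sol} has a unique solution in $C([0,T];\Cc^{1/4})$.
\end{proposition}

This is proved in Appendix~\ref{a:global}. We can now state the main theorem of \cite{Ibe}.

\begin{theorem}\label{t:main}
Let $m\ge1$, $n\ge2$ and $0<\nu\le1/(40n^2)$. Assume {\rm(M0), (M1), (M2), (I1)} and {\rm(I2$'$)}. Then, for every $T>0$, the fluctuation field $X_\ga$ of the Glauber dynamic (without cutoff) converges in distribution in $\D([0,T];\Cc^{-\nu})$ to the solution $X$ of \eqref{e:spde} started from $X^0$.
\end{theorem}

\begin{remark}
The hypotheses of \cite{Ibe} are slightly stronger: they include a polynomial rate in (M1) and convergence in mean in (I1). The symmetry of $\KK$, needed to obtain the Laplacian, is explicit in \cite{MW,SW} and implicit in \cite{Ibe}. Three conventions differ from ours, with no effect on the statement.

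First, the time scale in \cite{Ibe} is exactly $\ga^{2n-2}$. This multiplies time and $\fp_\ga$ by factors tending to $1$, which is harmless because $T$ is arbitrary and $X$ is continuous. Second, the sum defining $\fc_\ga$ is restricted there to $|\om|\le\eps^{-1}$. By Lemma~\ref{l:symbol} this changes $\fc_\ga$ by $O(\ga^2)$, and so does not affect (M1). Third, Wick polynomials are written there using the variance at time $t$, with time-dependent coefficients. Formula \eqref{e:shift} converts one form into the other.
\end{remark}

\section{The linearized process}\label{s:linear}

\subsection{The driving martingale}

For a bounded deterministic $g:[0,T]\times\Le\to\R$, consider the $\R^m$-valued martingale $M_t(g)=\int_0^t(g(s),dM(s))_\eps$. It is a compensated sum of jumps. When $\si_z$ is replaced by $\eta$ at time $s$, the jump is
\[
J_g(s,z,\eta)=\eps^2\ga^{-1}g(s,z)\,(\eta-\si_z(s^-))\;.
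\]
Put $\rho(g)=\eps^2\ga^{-1}\sup|g|$. Since $\alpha^{-1}\eps^4\ga^{-2}=\eps^2$, the predictable brackets are
\[
\ang{M(g),M(g')}_t=\int_0^t\big(g(s)g'(s),Q(s)\big)_\eps\,ds\;,\qquad Q(s,z)=\int(\eta-\si_z(s))^{\otimes2}\,\nu_\ga^{\bar h_z(s)}(d\eta)\;.
\]

\begin{lemma}\label{l:noise}
For $k,p\ge2$, $s,t\le T$ and every deterministic $\phi:\Le\to\R$,
\begin{align}
\Big\|\alpha^{-1}\sum_z\int|J_g(s,z,\eta)|^k\,\nu_\ga^{\bar h_z(s)}(d\eta)\Big\|_{L^p(\P)}&\lesssim\rho(g)^{k-2}\,\|g(s)\|^2_{L^2_\eps}\;,\label{e:jumps}\\
\Big\|\sup_{s\le t}|M_s(g)|\Big\|_{L^p(\P)}&\lesssim\Big(\int_0^t\|g(s)\|_{L^2_\eps}^2ds\Big)^{1/2}+\rho(g)\;,\label{e:bdg}\\
\big\|(\phi,Q(t)-2I)_\eps\big\|_{L^2(\P)}&\lesssim(\ga^{1/2}+e^{-t/\alpha})\|\phi\|_{L^1_\eps}+\eps\|\phi\|_{L^2_\eps}\;.\label{e:bracket}
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi$ be a polynomial on $\R^m$. By (M0), $\nu_\ga(\varphi)=O(1)$ and $\nu_\ga^{\bar h}(\varphi)=\nu_\ga(\varphi)+O(\ga^{1/2})$, uniformly in $h$. The drift of $\varphi(\si_z)$ is $\alpha^{-1}(\nu_\ga^{\bar h_z}(\varphi)-\varphi(\si_z))$. Calling $N_z$ its martingale part, we get
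\begin{equation}\label{e:relax}
\varphi(\si_z(t))=e^{-t/\alpha}\varphi(\si_z(0))+\int_0^te^{-(t-s)/\alpha}\,\nu_\ga^{\bar h_z(s)}(\varphi)\,\frac{ds}\alpha+\int_0^te^{-(t-s)/\alpha}\,dN_z(s)\;.
\end{equation}
Take expectations with $\varphi$ an even power of $|\eta|$. By (I2$'$), every moment of $\si_z(t)$ is bounded uniformly in $\ga,z,t$. Minkowski's inequality now gives \eqref{e:jumps}.

Next apply Burkholder's inequality (P1), using \eqref{e:jumps} with $k=2$ for the bracket and with $k=p$ for the jumps. If $b^2=\int_0^t\|g\|^2_{L^2_\eps}$, the result is $\E\sup|M_s(g)|^p\lesssim b^p+\rho(g)^{p-2}b^2$. This proves \eqref{e:bdg}.

Finally let $\varphi(\eta)=\eta^{\otimes2}-I$, so that $\nu_\ga(\varphi)=0$ and
\[
Q(t,z)-2I=\varphi(\si_z(t))+O\big(\ga^{1/2}(1+|\si_z(t)|)\big)\;.
\]
In $L^2(\P)$, the first two terms on the right of \eqref{e:relax} are $O(e^{-t/\alpha})$ and $O(\ga^{1/2})$. The third is $O(1)$, because all the other terms are. It is also orthogonal for distinct $z$, because two spins never jump together. Summing against $\eps^2\phi(z)$ gives \eqref{e:bracket}.
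\end{proof}

\subsection{Bounds on the linear field}

By a \emph{multiplier} we mean a Fourier multiplier $\theta$ whose symbol is real, even and bounded by $1$. For $t\le T$ and $x\in\T^2$ we have $\theta Z_\ga(t,x)=M_t(g)$, where
\begin{equation}\label{e:g}
g(s,z)=\mathbf 1_{s\le t}\,\frac14\sum_\om\theta(\om)\hK(\om)\,e^{-(t-s)\lambda_\ga(\om)}\,e^{i\pi\om\cdot(x-z)}\;.
\end{equation}
All these kernels are controlled by the function $D(s)=\sum_\om|\hK(\om)|e^{-s\lambda_\ga(\om)}$. By Lemma~\ref{l:symbol} and \eqref{e:key},
\begin{equation}\label{e:D}
\|g(s)\|_{L^\infty_\eps}+\|g(s)\|^2_{L^2_\eps}\le D(t-s)\;,\qquad\int_0^TD\lesssim L\;,\qquad D\le D(0)\lesssim\alpha^{-1}L\;.
\end{equation}
In particular $\rho(g)\lesssim\ga L$. From \eqref{e:bdg} and \eqref{e:key} we obtain
\begin{equation}\label{e:point}
\Big\|\sup_{s\le t}|M_s(g)|\Big\|_{L^p(\P)}\lesssim\Big(\sum_\om\theta(\om)^2\,|\hK(\om)|\,\ang\om^{-2}\Big)^{1/2}+\ga L\;.
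\end{equation}

\begin{proposition}\label{p:tail}
As $R\to\infty$, $\E\sup_{t\le T}\|(1-\Pi_R)Z_\ga(t)\|_{\Cc^{-\nu}}\to0$ uniformly in $\ga$. The same holds for $Z$, which is therefore continuous in $\Cc^{-\nu}$.
\end{proposition}

\begin{proof}
Let $\theta=\delta_j(1-\Pi_R)$, and let $[t_0,t_1]\subset[0,T]$ have length at most $4^{-j}$. On this interval
\[
\theta Z_\ga(t,x)=\theta Z_\ga(t_0,x)+\int_{t_0}^t\Delta_\ga\theta Z_\ga(s,x)\,ds+\theta K_\ga\big(M(t)-M(t_0)\big)(x)\;.
\]
The supremum over $t$ of each term is $O(1)$ in $L^p(\P)$. For the first two this follows from \eqref{e:point}, as $\lambda_\ga\lesssim4^j$ on the support of $\chi_j$. For the third it follows from \eqref{e:bdg}, as the kernel of $\theta K_\ga$ has squared $L^2_\eps$ norm $\lesssim4^j$ and is bounded by $D(0)$.

Sum the $p$-th moments over $O(4^j)$ intervals, integrate in $x$, and use Bernstein's inequality (B1). This gives $\E\sup_{t\le T}\|\theta Z_\ga(t)\|^p_{L^\infty}\lesssim16^j$. Since $\theta=0$ unless $2^j\gtrsim R$,
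\[
\E\sup_{t\le T}\|(1-\Pi_R)Z_\ga(t)\|_{\Cc^{-\nu}}^p\lesssim\sum_{2^j\gtrsim R}2^{(4-\nu p)j}\;,
\]
and we choose $p>4/\nu$. For $Z$ the proof is the same, with no jump terms.
\end{proof}

\section{Convergence for the linearized system}\label{s:conv}

We compare $Z_\ga$ with the Gaussian field $G_\ga(t)=\sqrt2\int_0^tP^\ga_{t-s}K_\ga\,\xi(ds)$, in which $\xi$ is restricted to the frequencies in $\Omega_N$. We also set $G_0=Z$. The two statements below are proved in Subsection~\ref{s:proofs}. The first is the main estimate of the article.

\begin{proposition}\label{p:gauss}
Fix $r,k\ge1$. There are functions $e_\ga$ with $\int_0^Te_\ga(t)\,dt\lesssim\ga^{1/3}$ such that
\[
\Big|\E f\big((\theta_iZ_\ga(t,x_i))_{i\le r}\big)-\E f\big((\theta_iG_\ga(t,x_i))_{i\le r}\big)\Big|\le e_\ga(t)
\]
for all $t\le T$, points $x_i\in\T^2$, multipliers $\theta_i$, and polynomials $f$ on $(\R^m)^r$ of degree at most $k$ with coefficients bounded by $1$.
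\end{proposition}

The second is the classical construction of Gaussian Wick powers, with uniformity in $\ga$. Write $\|u\|_{\ka,p}^p=\sum_j2^{-j\ka p}\|\delta_ju\|^p_{L^p}$. By (B1), $\|u\|_{\Cc^{-\ka-2/p}}\lesssim\|u\|_{\ka,p}$.

\begin{lemma}\label{l:wick}
For every polynomial $f$ on $\R^m$, $\ka>0$ and $p\ge2$,
\[
\lim_{R\to\infty}\ \sup_{\ga\ge0}\ \sup_{R'\ge R}\ \E\int_0^T\big\|f_{\ga,R'}(G_\ga(t))-f_{\ga,R}(G_\ga(t))\big\|^p_{\ka,p}\,dt=0\;.
\]
\end{lemma}

\subsection{Convergence of the linearized dynamic}

\begin{theorem}\label{t:linear}
The pair $(Z_\ga,\zb^\ga)$ converges in law to $(Z,\zb)$ in $\D([0,T];\Cc^{-\nu})\times L^2_T\Cc^{-\nu}$.
\end{theorem}

\begin{proof}
By \eqref{e:renorm} and (M1), it is enough to prove the convergence of $Z_\ga$ to $Z$ jointly with that of $f_{\ga,\infty}(Z_\ga)$ to $\wick{f(Z)}$, for finitely many monomials $f$.

\emph{Finitely many modes.} Fix $R$ and a real orthonormal basis $(\phi_a)$ of the range of $\Pi_R$. The coordinates of $\Pi_RM$ are the martingales $M(\phi_a)$. By \eqref{e:bracket}, $\ang{M(\phi_a),M(\phi_b)}_t\to2t\,\mathbf 1_{a=b}\,I$ in $L^2(\P)$. By \eqref{e:jumps}, the expected sum of the fourth powers of their jumps tends to $0$. The martingale central limit theorem (P2) shows that $\Pi_RM$ converges in law to the Brownian motion $\sqrt2\int_0^\cdot\Pi_R\xi(ds)$. Integration by parts gives
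\[
\Pi_RZ_\ga(t)=K_\ga\Pi_RM(t)+\int_0^t\Delta_\ga P^\ga_{t-s}K_\ga\Pi_RM(s)\,ds\;.
\]
Moreover $\hK\to1$ and $\lambda_\ga\to\lambda_0$ pointwise, so $\fc_{\ga,R}\to\fc_{0,R}$. By the continuous mapping theorem, $(\Pi_RZ_\ga,(f_{\ga,R}(Z_\ga))_f)$ converges in law to $(\Pi_RZ,(f_{0,R}(Z))_f)$.

\emph{Removing the projection.} Take $\ka=\nu/2$ and an even $p\ge4/\nu$. The kernels of the $\delta_j$ are bounded in $L^1$. Hence there is a finite signed measure $\mu$ on $(\T^2)^p$ such that, for all continuous real $u$,
\[
\|u\|^p_{\ka,p}=\int u(x_1)\cdots u(x_p)\,\mu(dx)\;.
\]
Let $u=f_{\ga,\infty}(Z_\ga(t))-f_{\ga,R}(Z_\ga(t))$. The integrand is then a polynomial in the $2p$ vectors $Z_\ga(t,x_i)$ and $\Pi_RZ_\ga(t,x_i)$, of bounded degree and with coefficients $O(L^C)$. Proposition~\ref{p:gauss} gives
\[
\E\int_0^T\|f_{\ga,\infty}(Z_\ga)-f_{\ga,R}(Z_\ga)\|^p_{\ka,p}\,dt=\E\int_0^T\|f_{\ga,\infty}(G_\ga)-f_{\ga,R}(G_\ga)\|^p_{\ka,p}\,dt+O(\ga^{1/3}L^C)\;.
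\]
By Lemma~\ref{l:wick}, with $R'\ge2N$, it follows that
\[
\lim_{R\to\infty}\limsup_{\ga\to0}\E\|f_{\ga,\infty}(Z_\ga)-f_{\ga,R}(Z_\ga)\|_{L^2_T\Cc^{-\nu}}=0\;.
\]
Together with Proposition~\ref{p:tail} and the definition of $\wick{f(Z)}$, this verifies the hypotheses of the approximation theorem (P4).
\end{proof}

\subsection{Proofs of the statements}\label{s:proofs}

\begin{proof}[Proof of Proposition~\ref{p:gauss}]
Let $g_i$ be the kernel \eqref{e:g} associated with $\theta_i,t,x_i$, and let $Y_s=(M_s(g_i))_{i\le r}$. Thus $Y_t=(\theta_iZ_\ga(t,x_i))_i$. Let $\Gamma_s$ be a centred Gaussian vector in $(\R^m)^r$ whose covariance has the blocks $2I\int_s^t(g_i,g_j)_\eps\,ds'$. By Parseval's identity, $\Gamma_0$ has the law of $(\theta_iG_\ga(t,x_i))_i$. With
\[
u(s,y)=\E f(y+\Gamma_s)\;,
\]
the quantity to be estimated is $\E u(t,Y_t)-u(0,0)$.

The function $u$ is a polynomial in $y$ of degree at most $k$. By \eqref{e:D} its coefficients are $O(L^C)$. By \eqref{e:point}, each of its $y$-derivatives at $(s,Y_s)$ is therefore $O(L^C)$ in $L^2(\P)$. It solves the backward heat equation
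\[
\partial_su=-\frac12\sum_{i,j}\nabla_i\nabla_ju:(g_ig_j,2I)_\eps\;,
\]
where the colon is the scalar product of $m\times m$ matrices. Let $J=(J_{g_i}(s,z,\eta))_i$. All moments being finite, Dynkin's formula gives
\begin{multline*}
\E u(t,Y_t)-u(0,0)=\E\int_0^t\Big[\partial_su(s,Y_s)\\
+\alpha^{-1}\sum_z\int\big(u(s,Y_s+J)-u(s,Y_s)-J\cdot\nabla u(s,Y_s)\big)\,\nu_\ga^{\bar h_z(s)}(d\eta)\Big]ds\;.
\end{multline*}
Expand the polynomial in powers of $J$. The quadratic term combines with $\partial_su$ into
\[
\frac12\sum_{i,j}\nabla_i\nabla_ju(s,Y_s):\big(g_i(s)g_j(s),Q(s)-2I\big)_\eps\;.
\]
By \eqref{e:D} we have $\|g_ig_j\|_{L^1_\eps}\le D(t-s)$ and $\eps\|g_ig_j\|_{L^2_\eps}\le\eps D(0)^{1/2}D(t-s)\lesssim\ga L\,D(t-s)$. By the Cauchy--Schwarz inequality and \eqref{e:bracket}, the last display has expectation
\[
O\big(L^C(\ga^{1/2}+e^{-s/\alpha})D(t-s)\big)\;.
\]
The terms of order three or more have expectation $O(L^C\ga\,D(t-s))$, by the Cauchy--Schwarz inequality, \eqref{e:jumps} and $\rho(g_i)\lesssim\ga L$. So we can take
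\[
e_\ga(t)=CL^C\int_0^t(\ga^{1/2}+e^{-s/\alpha})\,D(t-s)\,ds\;.
\]
Its integral over $[0,T]$ is $\lesssim L^{C+1}(\ga^{1/2}+\alpha)\lesssim\ga^{1/3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:wick}]
The components of $G_\ga(t)$ are independent. Each has covariance $\sum_\om q(\om)e^{i\pi\om\cdot(x-x')}$, where by \eqref{e:key}
\[
q(\om)=\frac12\hK(\om)^2\int_0^te^{-2s\lambda_\ga(\om)}ds\lesssim\ang\om^{-2}\;.
\]
A component of $\Pi_RG_\ga(t,x)$ thus has variance $\fc_{\ga,R}+A_R(t)$, with
\[
A_R(t)=\frac t2-\sum_{0<|\om|\le R}\frac{\hK(\om)^2}{4\lambda_\ga(\om)}\,e^{-2t\lambda_\ga(\om)}\;.
\]
Since $\lambda_\ga(\om)\gtrsim|\om|$, the term indexed by $\om$ has norm $\lesssim|\om|^{-2-1/a}$ in $L^a(0,T)$. So $A_R$ is bounded and Cauchy in $L^a(0,T)$ for every $a<\infty$, uniformly in $\ga$. The same then holds for any polynomial in $A_R$. The identity
\begin{equation}\label{e:shift}
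H_{\fc_{\ga,R}}f=H_{\fc_{\ga,R}+A_R(t)}\big(H_{-A_R(t)}f\big)
\end{equation}
expresses $f_{\ga,R}(G_\ga(t))$ as a combination, with such polynomials as coefficients, of the Wick monomials $U_R=(H_{\fc_{\ga,R}+A_R(t)}y^\kb)(\Pi_RG_\ga(t))$. It remains to show that $U_R$ is bounded and Cauchy for the norm $(\E\|\cdot\|_{\ka,p}^p)^{1/p}$, uniformly in $\ga$ and $t$.

We may assume $k=|\kb|\ge1$. By Wick's theorem (P3),
\[
\E|\delta_j(U_{R'}-U_R)(x)|^2=\kb!\sum_{R<\max_i|\om_i|\le R'}\chi_j(\om_1+\dots+\om_k)^2\prod_{i=1}^kq(\om_i)\lesssim2^{j\ka}\,\Sigma_R\;,
\]
where
\[
\Sigma_R=\sum_{\substack{\om_1,\dots,\om_k\in\Z^2\\ \max_i|\om_i|>R}}\ang{\om_1+\dots+\om_k}^{-\ka}\prod_{i=1}^k\ang{\om_i}^{-2}\;.
\]
The unrestricted sum is finite. Indeed $\ang\cdot^{-2}$ belongs to $\ell^a(\Z^2)$ for all $a>1$, so by Young's inequality its convolution powers do too, while $\ang\cdot^{-\ka}\in\ell^{a'}$ for large $a'$. Hence $\Sigma_R\to0$. Gaussian hypercontractivity (P3) now gives
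\[
\E\|U_{R'}-U_R\|^p_{\ka,p}\lesssim\sum_j2^{-j\ka p/2}\,\Sigma_R^{p/2}\lesssim\Sigma_R^{p/2}\;.
\]
The same computation with the unrestricted sum bounds $U_R$.
\end{proof}

\section{The nonlinear process}\label{s:nonlinear}

\subsection{Approximation of the nonlinear dynamic}

Let $S=\sum_{j\le j_0}\delta_j$, where $j_0$ is the largest index for which the symbol of $S$ is supported in $|\om|\le N/d$. A polynomial of degree $d$ in $Su$ has its frequencies in $\Omega_N$, and so equals the extension of its restriction to $\Le$. The multiplier $1-S$ is supported in $|\om|\gtrsim N$, where $|\hK|\lesssim\ga^2$ by Lemma~\ref{l:symbol}. By \eqref{e:point}, $(1-S)Z_\ga(t,x)$ is $O(\ga L)$ in $L^4(\P)$. Therefore
\begin{equation}\label{e:zeta}
\zeta_\ga=\ga^{-1/2}\,\|(1-S)Z_\ga\|_{L^4([0,T];L^2)}\longrightarrow0\quad\text{in probability.}
\end{equation}
The next statement is deterministic.

\begin{proposition}\label{p:consist}
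Let $\tau\le T$. Suppose that $\zeta_\ga$, $\|X^0_\ga\|_{\Cc^{-\nu}}$, $\|Z_\ga(t)\|_{\Cc^{-\nu}}$ and $\|v_\ga(t)\|_{\Cc^{1/4}}$ are at most $B$ for $t\le\tau$. If $\ga$ is small enough, depending on $B$, then for $t\le\tau$
\[
\max_z|h_z(t)|\le\ga^{1/2}\qquad\text{and}\qquad\big\|v_\ga(t)-\Psi(X^0_\ga,\zb^\ga,v_\ga)(t)\big\|_{\Cc^{1/4}}\le C_B\,\ga^{1/48}\;.
\]
\end{proposition}

\begin{proof}
Constants may depend on $B$. Put $X'(t)=P_tX^0_\ga+Z_\ga(t)+v_\ga(t)$. Both $P^\ga_t$ and $P_t$ are averages of translations, hence contractions of $\Cc^{-\nu}$. So $X_\ga$ and $X'$ are bounded in $\Cc^{-\nu}$, and they have frequencies in $\Omega_N$. Summing their blocks gives
\[
|X_\ga|+|X'|+|SX'|\lesssim\eps^{-\nu}\qquad\text{on }[0,\tau]\times\T^2\;.
\]
The choice of $\nu$ ensures that $\eps^{-(2n+1)\nu}\lesssim\ga^{-1/16}$. In particular the first claim holds, and \eqref{e:taylor} applies. For $|y|\lesssim\eps^{-\nu}$ we have $|\tp(y)|+|\nabla\tp(y)|\lesssim L^n\eps^{-d\nu}\lesssim\eps^{-2n\nu}$, and hence $|F_\ga(y)|\lesssim\ga^{-1/16}$.

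Expanding $\tp$ around $Z_\ga$ shows that $\Psi(X^0_\ga,\zb^\ga,v_\ga)(t)=\int_0^tP_{t-s}\tp(X'(s))\,ds$. By \eqref{e:mild}, the difference to be estimated is
\begin{equation}\label{e:diff}
\int_0^t(P^\ga_{t-s}K_\ga-P_{t-s})\,\Ext F_\ga(X_\ga(s))\,ds+\int_0^tP_{t-s}\,E(s)\,ds\;,
\end{equation}
where $E=\Ext F_\ga(X_\ga)-\tp(X')$. We bound it in the Sobolev space $H^{5/4}$, which embeds in $\Cc^{1/4}$. By \eqref{e:semi1}, the first integral is $O(\ga^{1/8-1/16})$.

For the second, insert $\tp(SX')$ and use that $\Ext$ is an isometry:
\begin{align*}
\|E\|_{L^2}&\le\|F_\ga(X_\ga)-\tp(SX')\|_{L^2_\eps}+\|\tp(SX')-\tp(X')\|_{L^2}\\
&\lesssim\ga^{2-1/16}+\eps^{-2n\nu}\big(\|X_\ga-X'\|_{L^2}+\|(1-S)X'\|_{L^2}\big)\;.
\end{align*}
By \eqref{e:semi2}, $\|X_\ga(s)-X'(s)\|_{L^2}=\|(P^\ga_s-P_s)X^0_\ga\|_{L^2}\lesssim\ga^{1/12}s^{-1/4}\eps^{-\nu}$. Since $P_sX^0_\ga+v_\ga(s)$ has $\Cc^{1/4}$ norm $\lesssim s^{-1/7}$, we also have
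\[
\|(1-S)X'(s)\|_{L^2}\lesssim\eps^{1/4}s^{-1/7}+\|(1-S)Z_\ga(s)\|_{L^2}\;.
\]
Altogether,
\[
\|E(s)\|_{L^2}\lesssim\ga^{-1/16}\big(\ga^{1/12}s^{-1/4}+\|(1-S)Z_\ga(s)\|_{L^2}\big)\;.
\]
The operator $P_t:L^2\to H^{5/4}$ has norm $\lesssim t^{-5/8}$, a function that belongs to $L^{4/3}(0,T)$. Also $\int_0^t(t-s)^{-5/8}s^{-1/4}ds\lesssim1$. So the second integral in \eqref{e:diff} is $\lesssim\ga^{-1/16}(\ga^{1/12}+\ga^{1/2}\zeta_\ga)\lesssim\ga^{1/48}$.
\end{proof}

\subsection{The Da Prato--Debussche argument}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix a sequence $\ga\to0$. By (I1), Theorem~\ref{t:linear} and \eqref{e:zeta},
\[
(X^0_\ga,Z_\ga,\zb^\ga,\zeta_\ga)\longrightarrow(X^0,Z,\zb,0)\qquad\text{in law.}
\]
By Skorokhod's representation theorem (P4) we may assume that the convergence is almost sure. All the discrete objects are measurable functions of $(X^0_\ga,Z_\ga)$, so their laws and the relations between them are preserved. Since $Z$ is continuous, $Z_\ga\to Z$ uniformly on $[0,T]$.

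Fix a realization, let $v$ be given by Proposition~\ref{p:global}, and set
\[
\tau_\ga=T\wedge\inf\{t:\|v_\ga(t)-v(t)\|_{\Cc^{1/4}}\ge1\}\;.
\]
Both $v_\ga$ and $v$ are continuous and vanish at time $0$. On $[0,\tau_\ga]$, Lemma~\ref{l:stab} and Proposition~\ref{p:consist} therefore apply with some $B$ independent of $\ga$. They give
\[
\|v_\ga(t)-v(t)\|^4_{\Cc^{1/4}}\le o(1)+C_B\int_0^t\|v_\ga(s)-v(s)\|^4_{\Cc^{1/4}}\,ds\;,\qquad t\le\tau_\ga\;.
\]
By Gronwall's lemma, $\sup_{t\le\tau_\ga}\|v_\ga(t)-v(t)\|_{\Cc^{1/4}}\to0$. In particular $\tau_\ga=T$ for small $\ga$.

For every trigonometric polynomial $u$, the contraction property of the semigroups gives
\[
\|P^\ga_tX^0_\ga-P_tX^0\|_{\Cc^{-\nu}}\le\|X^0_\ga-u\|_{\Cc^{-\nu}}+\|(P^\ga_t-P_t)u\|_{\Cc^{-\nu}}+\|u-X^0\|_{\Cc^{-\nu}}\;.
\]
The middle term tends to $0$ uniformly in $t\le T$, and such $u$ are dense in $\Cc^{-\nu}$. So each of the three terms of $X_\ga=P^\ga_\cdot X^0_\ga+Z_\ga+v_\ga$ converges, and $\sup_{t\le T}\|X_\ga(t)-X(t)\|_{\Cc^{-\nu}}\to0$. This proves the theorem for the dynamic with cutoff.

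Finally, by the first claim of Proposition~\ref{p:consist}, almost surely $\sup_{t\le T}\max_z|h_z(t)|\le\ga^{1/2}$ for all small $\ga$. The probability of this event thus tends to $1$. On it, the dynamics with and without cutoff coincide up to time $T$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Standard facts}\label{a:tools}

For the following properties of Besov spaces see \cite[Ch.~2]{BCD}, and \cite{MWplane} for the periodic setting.
\begin{itemize}
\item[(B1)] $\|\delta_ju\|_{L^\infty}\lesssim2^{2j/p}\|\delta_ju\|_{L^p}$. In particular $H^{5/4}\subset\Cc^{1/4}$.
\item[(B2)] For $0<s<1$, the norm of $\Cc^s$ is equivalent to the H\"older norm. For $\ka>0$, the product extends to a continuous bilinear map $\Cc^{-\ka}\times\Cc^{2\ka}\to\Cc^{-\ka}$.
\item[(B3)] For $t\le T$, $b\ge0$ and $\ka>0$, we have $\|P_tu\|_{\Cc^{s+b}}\lesssim t^{-b/2}\|u\|_{\Cc^s}$ and $\|P_tu\|_{L^\infty}\lesssim t^{-\ka/2}\|u\|_{\Cc^{-\ka}}$.
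\end{itemize}
From probability theory we use the following. Martingales are c\`adl\`ag and start from $0$.
\begin{itemize}
\item[(P1)] For a square integrable martingale $Y$ with predictable bracket $\ang Y$, and $p\ge2$, we have $\E\sup_{s\le t}|Y_s|^p\le C_p\big(\E\ang Y_t^{p/2}+\E\sum_{s\le t}|Y_s-Y_{s^-}|^p\big)$; see \cite{LLP}.
\item[(P2)] Consider a sequence of square integrable $\R^k$-valued martingales with continuous predictable brackets. Suppose that for each $t$ the brackets converge in probability to $t\Sigma$, with $\Sigma$ a fixed matrix, and the largest jump before $t$ tends to $0$ in $L^2$. Then the sequence converges in law to the Brownian motion with covariance $\Sigma$ \cite[Thm.~7.1.4]{EK}.
\item[(P3)] Let $(Y,Y')$ be a centred Gaussian pair of real variables with variances $c,c'$. Then $\E[(H_cy^k)(Y)\,(H_{c'}y^k)(Y')]=k!\,(\E YY')^k$. For polynomials of degree at most $k$ in a Gaussian vector, the $L^p(\P)$ norm is at most $C_{k,p}$ times the $L^2(\P)$ norm \cite[Ch.~3 and 5]{Jan}.
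\item[(P4)] In a separable metric space, suppose that $Y_{\ga,R}\to Y_R$ in law as $\ga\to0$, that $Y_R\to Y$ in law, and that $\lim_R\limsup_\ga\P(\operatorname{dist}(Y_{\ga,R},Y_\ga)>a)=0$ for all $a>0$. Then $Y_\ga\to Y$ in law. Moreover, a sequence converging in law can be realized so as to converge almost surely \cite[Thms.~3.2 and 6.7]{Bil}.
\end{itemize}

\subsection{Estimates on the kernel and the semigroup}

Bounds of the following kind appear in \cite[Sec.~8]{MW}. We need none on the derivatives of the symbol.

\begin{lemma}\label{l:symbol}
For $\om\in\Omega_N$,
\begin{gather*}
|\hK(\om)|\le1\wedge\frac C{\alpha|\om|^2}\;,\qquad|\lambda_\ga(\om)-\lambda_0(\om)|\lesssim\ga|\om|^4\;,\\
|\om|\lesssim|\om|^2\wedge\alpha^{-1}\lesssim\lambda_\ga(\om)\lesssim|\om|^2\;.
\end{gather*}
\end{lemma}

\begin{proof}
The nearest-neighbour Laplacian of $\ka_\ga$ is $O(\ga^4)$ on $O(\ga^{-2})$ sites, except at the origin and its neighbours, where it is $O(\ga^2)$. Its $\ell^1$ norm is thus $O(\ga^2)$. Taking Fourier transforms, $|\eps\om|^2|\hK(\om)|\lesssim\ga^2$. This gives the first bound.

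Put $w=\sqrt\alpha\,\om$, and let $\mu_\ga$ be the image of $\ka_\ga$ under $k\mapsto\ga k$. Then $\hK(\om)=\int\cos(\pi w\cdot x)\,\mu_\ga(dx)$. By Riemann sums, $\int(w\cdot x)^2d\mu_\ga=(2+O(\ga))|w|^2$. The inequalities $0\le a^2/2-(1-\cos a)\le a^4$ then give the bound on $\lambda_\ga-\lambda_0$ and the upper bound on $\lambda_\ga$.

The lower bound on $\lambda_\ga$ says that $1-\hK\gtrsim|w|^2\wedge1$. For $|w|\le1/3$ this follows from $1-\cos a\gtrsim a^2$ on $[-\pi,\pi]$. For large $|w|$ it follows from the first bound. On the remaining compact annulus, $\hK$ is uniformly close to $\int\KK(x)\cos(\pi w\cdot x)\,dx$, which is continuous in $w$ and less than $1$. Finally $|\om|\lesssim\ga^{-n}\lesssim\alpha^{-1}$, because $n\ge2$.
\end{proof}

Considering separately $\alpha|\om|^2\le1$ and $\alpha|\om|^2>1$, we deduce
\begin{equation}\label{e:key}
\frac{|\hK(\om)|}{1+\lambda_\ga(\om)}\lesssim\ang\om^{-2}\;.
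\end{equation}
This also holds for $\ga=0$.

\begin{lemma}
If $u$ has frequencies in $\Omega_N$ and $0<t\le T$, then
\begin{align}
\|(P^\ga_tK_\ga-P_t)u\|_{H^{5/4}}&\lesssim\ga^{1/8}\,t^{-7/8}\,\|u\|_{L^2}\;,\label{e:semi1}\\
\|(P^\ga_t-P_t)u\|_{L^2}&\lesssim\ga^{1/12}\,t^{-1/4}\,\|u\|_{L^2}\;.\label{e:semi2}
\end{align}
\end{lemma}

\begin{proof}
The symbol $\hK e^{-t\lambda_\ga}-e^{-t\lambda_0}$ is bounded by $\alpha\lambda_\ga+t|\lambda_\ga-\lambda_0|\lesssim\ga\ang\om^4$. By \eqref{e:key} it is also $O(t^{-1}\ang\om^{-2})$. The geometric mean with weights $1/8$ and $7/8$ is $\ga^{1/8}t^{-7/8}\ang\om^{-5/4}$, which proves \eqref{e:semi1}.

For some $c>0$ we have $|e^{-t\lambda_\ga}-e^{-t\lambda_0}|\lesssim\ga t|\om|^4e^{-ct|\om|}\lesssim\ga t^{-3}$. This difference is also at most $1$, so it is $\lesssim(\ga t^{-3})^{1/12}$.
\end{proof}

\subsection{Global solutions of the limiting equation}\label{a:global}

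\begin{proof}[Proof of Proposition~\ref{p:global}]
Fix a realization for which $\zb\in L^p_T\Cc^{-\ka}$ for all $p<\infty$ and $\ka>0$. Uniqueness follows from Lemma~\ref{l:stab} and Gronwall's lemma.

\emph{Local solutions.} If $v$ is bounded in $\Cc^{1/4}$, the sum in the definition of $\Psi$ belongs to $L^{3/2}_T\Cc^{-\nu}$. As $t^{-1/7}\in L^3(0,T)$, the function $\Psi(X^0,\zb,v)$ is then continuous in $\Cc^{1/4}$. So a bounded solution on $[0,t_*)$ extends to $[0,t_*]$.

Given a solution on $[0,t_*]$, with $0\le t_*<T$, consider its continuous extensions to $[0,t_*+a]$ that stay within distance $1$ of $v(t_*)$ after time $t_*$. By the proof of Lemma~\ref{l:stab}, on this set $\Psi$ has Lipschitz constant $O(a^{1/4})$, and $\Psi(t)=P_{t-t_*}v(t_*)+O(a^{1/4})$ for $t\ge t_*$. For small $a$ it is a contraction of the set, and the solution can be continued. It therefore suffices to prove that any solution on $[0,t_*)$, with $0<t_*\le T$, is bounded.

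\emph{Reduction to the supremum norm.} Fix $t_0\in(0,t_*)$. After time $t_0$, the function $V(t)=P_tX^0+v(t)$ is continuous in $\Cc^{1/4}$ and is a mild solution of
\[
(\partial_t-\Delta)V=\fa_d|V|^{d-1}V+f\;,\qquad f=\sum_{|\kb|<d}\zb_\kb V^\kb\;.
\]
Let $t_1\in(t_0,t_*)$. Constants below may depend on the realization and on $V(t_0)$, but not on $t_1$. Put
\[
A=1+\sup_{[t_0,t_1]}\|V\|_{L^\infty}\;,\qquad B=A+\sup_{[t_0,t_1]}\|V\|_{\Cc^{1/4}}\;,\qquad\ka=\frac1{34d}\;.
\]
Interpolating between $L^\infty$ and $\Cc^{1/4}$ gives $\|V^\kb\|_{\Cc^{2\ka}}\lesssim A^{d-1}B^{8\ka}$ for $|\kb|<d$. So the norm $\|f\|$ of $f$ in $L^{2/\ka}([t_0,t_1];\Cc^{-\ka})$ is $\lesssim A^{d-1}B^{8\ka}$. Duhamel's formula and (B3) give $B\lesssim A^d+\|f\|\lesssim A^dB^{1/2}$. Therefore
\[
B\lesssim A^{2d}\;,\qquad\|f\|\lesssim A^{d-1+16d\ka}\;.
\]

\emph{The maximum principle.} We remove $f$ by a strongly damped linear equation. Let $\mu=A^{d-1}$ and $\psi(t)=\int_{t_0}^te^{-\mu(t-s)}P_{t-s}f(s)\,ds$. By (B3) and H\"older's inequality,
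\[
\|\psi(t)\|_{L^\infty}\lesssim\mu^{-1+\ka}\|f\|\lesssim A^{17d\ka}=A^{1/2}\;.
\]
The function $w=V-\psi$ solves $(\partial_t-\Delta)w=\fa_d|V|^{d-1}V+\mu\psi$. It does so classically for $t>t_0$, because the right-hand side is continuous in time with values in $\Cc^{1/4}$.

Consider a point where $|w|$ attains its maximum over $[t_0,t_1]\times\T^2$. There $|w|=A+O(A^{1/2})$ and $V=w+O(A^{1/2})$. If the point lies at time $t_0$, then $w=V(t_0)$ there, and $A\lesssim1$. Otherwise, at that point,
\[
0\le\tfrac12(\partial_t-\Delta)|w|^2\le w\cdot(\partial_t-\Delta)w=\fa_dA^{d+1}+O(A^{d+1/2})\;.
\]
Since $\fa_d<0$, we get $A\lesssim1$ again. Hence $B\lesssim1$, uniformly in $t_1$.
\end{proof}

\end{document}
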